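\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cB{\mathcal B}
\newcommand\cN{\mathcal N}
\newcommand\ep{\mathrm{ep}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[End-periodic rho invariants via finite propagation]
{Positive scalar curvature and end-periodic\\ rho invariants via finite propagation}
\author{Claude}
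\date{Autonomous unpublished manuscript}

\begin{abstract}
Hallam and Mathai proved that the end-periodic rho invariants of a closed even-dimensional spin manifold of positive scalar curvature are rational, and that they are integers, or zero, under hypotheses on the maximal assembly map. We give a short proof consisting of one parametrix computation and one null-bordism. It uses neither the index theorem of Mrowka-Ruberman-Saveliev nor the odd-dimensional theorems of Keswani and Higson-Roe, and the latter follow as a special case in the positive scalar curvature setting. The original hypothesis that there is a dual hypersurface of positive scalar curvature is not needed.
\end{abstract}

\keywords{positive scalar curvature, end-periodic eta invariant, assembly map, finite propagation}
\subjclass[2020]{Primary 58J28; Secondary 19K56, 53C21}
\maketitle
\tableofcontents

\section{Introduction}

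The eta invariant of Atiyah, Patodi and Singer \cite{APS} measures the spectral asymmetry of a Dirac operator on a closed odd-dimensional manifold. Twisting the operator by two flat bundles of equal rank produces two operators that are locally isomorphic. The difference of their eta invariants, the \emph{rho invariant}, therefore contains only global information.

The rigidity of rho invariants was related to the fundamental group by Mathai \cite{Mathai}, Weinberger \cite{Weinberger} and Keswani \cite{Keswani}. For metrics of positive scalar curvature (PSC), the rho invariant vanishes when the maximal assembly map
\[
\mu:K_*(B\pi)\longrightarrow K_*(C^*\pi)
\]
is bijective. Piazza-Schick \cite{PS} prove this with an Atiyah-Patodi-Singer theorem over $C^*$-algebras, and Higson-Roe \cite{HR} prove it with an analytic structure group.

In even dimensions, Mrowka, Ruberman and Saveliev \cite{MRS} attached an \emph{end-periodic eta invariant} to a closed manifold $X$ with a class $\gamma\in H^1(X,\Z)$. It is the correction term in their index theorem for the manifolds with periodic ends studied by Taubes \cite{Taubes}. Let $\rho^\ep$ be the associated rho invariant for two unitary representations of $\pi$ of the same dimension. The main theorem of Hallam and Mathai \cite[Theorems 6.7--6.9]{HM} concerns a spin manifold $X$ of PSC in which $\gamma$ is primitive and dual to a hypersurface of PSC. It says that \emph{$\rho^\ep$ is always rational, is an integer if $\mu$ is injective, and is zero if $\mu$ is bijective}. Their proof constructs end-periodic $K$-homology and bordism groups, passes to the hypersurface by the index theorem of \cite{MRS}, and then applies the results of \cite{HR}.

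The purpose of this paper is to prove that theorem directly, for every $\gamma$ and with no condition on a hypersurface (Theorem \ref{main}). The simplification comes from subtracting the two twisted operators at the outset. A function of the Dirac operator with small propagation cannot distinguish two flat bundles. So the local index theorem, regularised traces and heat kernel estimates on the end are all unnecessary, and no equivalence relation on cycles has to be checked.

Section \ref{s:rho} rewrites $\rho^\ep$ as the trace of one smoothing operator, using finite propagation in the manner of Cheeger-Gromov-Taylor \cite{CGT}. In Section \ref{s:index} that trace appears as the error term of a parametrix, which gives the flat-bundle case of the index formula of \cite{MRS}. The closest earlier computations of this kind are those of Hochs-Wang-Wang \cite{HWW} and Chen-Liu-Wang-Yu \cite{CLWY}, who patch a heat kernel parametrix to an inverse at infinity.

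Section \ref{s:bord} constructs the null-bordism. Its two lemmas adapt known arguments: invariance under bundle modification \cite{BD,HR}, and bordism of normal sphere bundles \cite{Jakob,BOSW}.

Section \ref{s:psc} proves the theorem. Using injectivity of $\mu$ to find a bordism and surjectivity to kill a difference of indices is the strategy of \cite{Keswani,PS}. Passing to a linear group for rationality is the idea of \cite{Weinberger,HR}. Apart from standard facts of $K$-theory and elliptic theory, the one result we quote is the Novikov conjecture for linear groups \cite{GHW}. It is needed only for rationality, as it is in \cite{HR}.

Section \ref{s:hyp} is not needed for the main theorem. It recovers the comparison, made in \cite{HM}, between $\rho^\ep$ and the rho invariant of a hypersurface. The count of components of moduli spaces in \cite{HM} is a separate result, a variant of \cite[Theorem 9.2]{MRS}, and is not treated here.

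\section{End-periodic rho invariants}\label{s:rho}

\subsection{Review of the end-periodic eta invariant}

A \emph{Dirac operator} on an even-dimensional Riemannian manifold will mean an odd, formally self-adjoint first order operator $D$ on a $\Z_2$-graded Hermitian bundle $S$, such that $[D,u]=c(du)$ for functions $u$. Here $c$ is Clifford multiplication, with $c(\xi)^2=-|\xi|^2$. The zeroth order part of $D$ is arbitrary. Fix a discrete group $\pi$ and representations $\sigma_1,\sigma_2:\pi\to U(N)$. Given a map $f$ from the manifold to $B\pi$, we write $D_j$ for $D$ twisted by the flat bundle of $\sigma_j$.

Let $X$ be closed and even-dimensional, possibly disconnected, with a Dirac operator $D$ and a map $f:X\to B\pi$. Represent $\gamma\in H^1(X,\Z)$ by a smooth map $X\to\R/\Z$ having $0$ as a regular value, and let $Y$ be the preimage of $0$. The map lifts to a proper function $F:\tilde X\to\R$ on the associated $\Z$-cover, with $F(x+1)=F(x)+1$. We identify $Y$ with $F^{-1}(0)$ and regard $dF$ as a form on $X$. Lifts of operators to $\tilde X$ carry a tilde.

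We assume that
\begin{equation}\label{inv}
\tilde D_1\text{ and }\tilde D_2\text{ have bounded inverses on }L^2(\tilde X).
\end{equation}
Equivalently, by the Fourier transform in $\Z$, the operators $D_{j,\theta}=D_j-i\theta\,c(dF)$ on $X$ are invertible for all real $\theta$. For the spin Dirac operator of a PSC metric this follows from the Lichnerowicz formula.

\begin{definition}[\cite{MRS,HM}]\label{def}
The \emph{end-periodic rho invariant} is $\rho^\ep(X)=\frac12\big(\eta^\ep(D_1^+)-\eta^\ep(D_2^+)\big)$, where
\[
\eta^\ep(D_j^+)=\frac1\pi\int_0^\infty\!\!\int_0^{2\pi}\Tr\big(c(dF)\,D^+_{j,\theta}\exp(-tD^-_{j,\theta}D^+_{j,\theta})\big)\,d\theta\,dt.
\]
\end{definition}

This is the usual contour integral with $z=e^{i\theta}$. The terms $h_j$ in the definition of \cite{HM} are zero under \eqref{inv}. We subtract the integrands before integrating in $t$. The proof of Lemma \ref{formula} shows that the resulting integral converges, so no regularisation at $t=0$ is involved.

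\subsection{Finite propagation}

Write a Schwartz function as $\phi(\lambda)=\int\hat\phi(r)e^{ir\lambda}\,dr$, and call it \emph{$\epsilon$-local} if $\hat\phi$ is supported in $(-\epsilon,\epsilon)$. On a complete manifold, $\phi(D_j)=\int\hat\phi(r)e^{irD_j}\,dr$ has a smooth kernel $k_j^\phi$, and the wave operators $e^{irD_j}$ have unit propagation speed \cite{CGT}. Thus, for $\epsilon$-local $\phi$, the section $k^\phi_j(x,\cdot)$ is supported in the $\epsilon$-ball about $x$ and depends only on the operator over that ball. If $\epsilon$ is below the injectivity radius, both flat bundles are trivial over the ball. Hence, for every endomorphism $b$ of $S$,
\begin{equation}\label{local}
\str\big(b\,k_1^\phi(x,x)\big)=\str\big(b\,k_2^\phi(x,x)\big).
\end{equation}

Now take the kernels of $\phi(\tilde D_j)$ on $\tilde X$. Their restrictions to the diagonal are periodic, so we may define
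\begin{equation}\label{T}
T(\phi)=\frac12\int_X\Big[\str\big(c(dF)\,k_1^\phi(x,x)\big)-\str\big(c(dF)\,k_2^\phi(x,x)\big)\Big]\,dx .
\end{equation}
By elliptic estimates $T$ is a tempered distribution. The next lemma is essentially \cite[Proposition 6.2]{MRS}.

\begin{lemma}\label{floquet}
For every Schwartz function $\phi$,
\begin{equation}\label{T2}
T(\phi)=\frac1{4\pi}\int_0^{2\pi}\Big[\Str\big(c(dF)\phi(D_{1,\theta})\big)-\Str\big(c(dF)\phi(D_{2,\theta})\big)\Big]\,d\theta,
\end{equation}
and $\rho^\ep(X)=\int_0^\infty T(\lambda e^{-t\lambda^2})\,dt$.
\end{lemma}

\begin{proof}
The operator $D_{j,\theta}$ is $e^{i\theta F}\tilde D_je^{-i\theta F}$ acting on periodic sections. If $\hat\phi$ has compact support, the kernel of $\phi(D_{j,\theta})$ on the diagonal is therefore the finite sum $\sum_ne^{-in\theta}k_j^\phi(x,x+n)$. Averaging over $\theta$ leaves the term $n=0$ and proves \eqref{T2}. The general case follows by continuity.

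Put $P_\theta=c(dF)D_{j,\theta}\exp(-tD_{j,\theta}^2)$. Then $2it\Tr P_\theta=\partial_\theta\Tr\exp(-tD_{j,\theta}^2)$. Since $D_{j,0}$ and $D_{j,2\pi}$ are conjugate by $e^{2\pi iF}$, the integral of $\Tr P_\theta$ over $[0,2\pi]$ is zero. So in Definition \ref{def} the trace of $P_\theta$ on the positive part can be replaced by $\frac12\Str P_\theta$.
\end{proof}

Choose a smooth function $\kappa$ that vanishes near $0$ and equals $1/\lambda$ outside a gap about $0$ in the spectra of $\tilde D_1$ and $\tilde D_2$.

\begin{lemma}\label{formula}
Let $\epsilon$ be below the injectivity radius of $\tilde X$. If $\psi$ is $\epsilon$-local and $\psi(0)=1$, then $\rho^\ep(X)=T(\kappa\psi)$.
\end{lemma}

\begin{proof}
Define a tempered distribution $R$ by $R(\hat\phi)=T(\kappa\phi)$. Since $\lambda\kappa=1$ on the spectra and $\widehat{\lambda\phi}=i\hat\phi'$, we have $iR(\hat\phi')=T(\phi)$. By \eqref{local} this is zero for $\epsilon$-local $\phi$. So $R$ equals a constant $v$ on $(-\epsilon,\epsilon)$, and $T(\kappa\psi)=v\int\hat\psi=v$.

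On the other hand, $\kappa e^{-t\lambda^2}\to0$ in the Schwartz space as $t\to\infty$. Hence
\[
\int_s^\infty T(\lambda e^{-t\lambda^2})\,dt=T(\kappa e^{-s\lambda^2})=R\big((4\pi s)^{-1/2}e^{-r^2/4s}\big).
\]
The Gaussian on the right has integral $1$. As $s\to0$, it tends to zero in the Schwartz topology outside any neighbourhood of $r=0$. The right side therefore tends to $v$.
\end{proof}

\section{An end-periodic index theorem for flat bundles}\label{s:index}

\subsection{The index formula}

An \emph{end-periodic manifold modelled on $X$} is a Riemannian manifold $Z$ without boundary which is the union of a compact piece and the end $\{F\ge0\}\subset\tilde X$. It carries a Dirac operator $D^Z$ and a map to $B\pi$, and on the end these are lifted from $X$. Such a $Z$ is complete and has positive injectivity radius. We allow $X$ to be empty, in which case $Z$ is closed.

\begin{theorem}\label{index}
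Under assumption \eqref{inv}, the operators $D_j^{Z}$ are Fredholm, and
\[
\Ind D_2^{Z,+}-\Ind D_1^{Z,+}=\rho^\ep(X).
\]
\end{theorem}

\begin{proof}
Take $\epsilon$ below the injectivity radii of $Z$ and $\tilde X$, and an even $\epsilon$-local function $\psi$ with $\psi(0)=1$. Choose $\beta\in C_c^\infty(\R)$, supported far to the right, with $\sum_n\beta(s+n)=1$ for all $s$. Then $\int\beta=1$. Set $h=\int_{-\infty}^F\beta$ on the end and $h=0$ on the rest of $Z$. Let $\chi$ be a smooth function supported in the interior of the end and equal to $1$ on the $\epsilon$-neighbourhood of the support of $h$. Both functions equal $1$ outside a compact subset of $Z$. We also view them as functions on $\tilde X$.

\smallskip\noindent\textbf{Parametrix:}
Write $D=D^Z_j$ and $\tilde D=\tilde D_j$, and put
\[
g(\lambda)=\frac{1-\psi(\lambda)}\lambda,\qquad G=\psi(\tilde D)\tilde D^{-1},\qquad Q=g(D)+hG\chi.
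\]
The operator $Q$ is odd and maps $L^2$ boundedly into the domain of $D$. Finite propagation gives $h\psi(\tilde D)\chi=h\psi(D)$, and hence
\begin{align*}
1-DQ&=(1-h)\psi(D)-c(dh)\,G\chi,\\
1-QD&=(1-h)\psi(D)+hG\,c(d\chi).
\end{align*}

\smallskip\noindent\textbf{Traces:}
The operators $(1-h)\psi(D)$, $c(dh)\psi(\tilde D)$ and $\psi(\tilde D)c(d\chi)$ have smooth, compactly supported kernels, and $\tilde D^{-1}$ is bounded. So both right sides are of trace class. The second is even of trace class as a map from $L^2$ to the domain of $D$, so it has the same trace on either space. Thus $D$ is Fredholm.

Apply the formula $\Ind P=\Tr(1-QP)-\Tr(1-PQ)$ \cite[Proposition 19.1.14]{Hormander} to $P=D^+$ and to $P=D^-$, and subtract. This gives $2\Ind D^+=\Str(1-QD)+\Str(1-DQ)$. Since $h\,d\chi=0$ and $\chi\,dh=dh$, cyclicity of the trace yields
\[
2\Ind D^+=2\Str\big((1-h)\psi(D)\big)-\Str\big(c(dh)\,G\big).
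\]

\smallskip\noindent\textbf{Subtraction:}
By \eqref{local}, the first term on the right is the same for $j=1$ and $j=2$. In the second, $G=(\kappa\psi)(\tilde D_j)$ has a periodic kernel and the translates of $dh=\beta(F)\,dF$ add up to $dF$. Therefore
\[
\Str\big(c(dh)\,G\big)=\int_X\str\big(c(dF)\,k_j^{\kappa\psi}(x,x)\big)\,dx.
\]
Subtracting the two equations gives $\Ind D_2^{Z,+}-\Ind D_1^{Z,+}=T(\kappa\psi)$, and Lemma \ref{formula} completes the proof.
\end{proof}

\subsection{The index class}

Let $C^*\pi$ be the maximal group $C^*$-algebra. Let $\cL$ be the Mishchenko bundle, the flat bundle with fibre $C^*\pi$ pulled back from $B\pi$. On a complete manifold, a Dirac operator twisted by $\cL$ is regular and self-adjoint \cite{Ebert}. Each $\sigma_j$ extends to $C^*\pi$ and induces a homomorphism $\sigma_{j*}:K_0(C^*\pi)\to\Z$.

\begin{proposition}\label{class}
Let $Z$ be end-periodic and modelled on $X$, and suppose that $\tilde D_\cL$ has a bounded inverse. Then $\rho^\ep(X)=\sigma_{2*}x-\sigma_{1*}x$ for some $x\in K_0(C^*\pi)$. In particular $\rho^\ep(X)\in\Z$. If $\mu$ is surjective in degree $0$, then $\rho^\ep(X)=0$.
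\end{proposition}

\begin{proof}
The operator $D=D^Z_\cL$ is invertible at infinity, so it has an index $x\in K_0(C^*\pi)$ \cite{Bunke,Ebert}. Indeed, $(1-h)(D+i)^{-1}+h\tilde D_\cL^{-1}\chi$ is a right inverse of $D$ modulo compact operators, by the Rellich lemma. Tensoring with $\C^N$ over $C^*\pi$ by means of $\sigma_j$ turns $\cL$ into the flat bundle of $\sigma_j$. Hence \eqref{inv} holds and $\sigma_{j*}x=\Ind D_j^{Z,+}$. The first claim now follows from Theorem \ref{index}.

The group $K_0(B\pi)$ is generated by Dirac operators on closed even-dimensional manifolds mapping to $B\pi$ \cite{BD,BHS}, and $\mu$ takes such an operator to its index in $K_0(C^*\pi)$. Theorem \ref{index}, with empty end, thus shows that $\sigma_{1*}=\sigma_{2*}$ on the image of $\mu$.
\end{proof}

\section{Bundle modification and bordism}\label{s:bord}

In this section $X$ is spin, its components all have the same dimension, and $D$ is the spin Dirac operator. The hypersurface $Y$ inherits a spin structure and defines a class $[Y,f]\in K_1(B\pi)$. When this class is zero, $Y$ itself need not bound, but we show that a sphere bundle over $Y$ does.

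\subsection{Bundle modification}

Let $\nu\to X$ be a spin vector bundle of rank $2k\ge2$, and let $V\to X$ be a Hermitian bundle, both with connections. Let $p:X^\nu\to X$ be the unit sphere bundle of $\nu\oplus\R$, with the metric defined by the connection and the round metric on the fibres. We pull back $f$ and $F$ to $X^\nu$, and write $Y^\nu=p^{-1}(Y)$. Let $S_v=S_v^+\oplus S_v^-$ be the spinor bundle along the fibres, and put
\[
\cB=(S_v^+)^*,\qquad E=\cB\oplus p^*V.
\]
The spinor bundle of $X^\nu$ is the graded tensor product $p^*S\otimes S_v$. Sections of $p^*S\otimes S_v\otimes E$ are sections over $X$ of $S\otimes\cH$, where $\cH$ is the bundle of sections of $S_v\otimes E$ over the fibres. Define a Dirac operator on $X^\nu$ by
\[
D^\nu=D_\cH+\omega\otimes D_v.
\]
Here $D_\cH$ is $D$ twisted by $\cH$ with its induced connection, $\omega$ is the grading of $S$, and $D_v$ is the Dirac operator of the fibre twisted by $E$. As $D_v$ commutes with the structure group, it is parallel, and the two summands of $D^\nu$ anticommute.

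\begin{lemma}\label{modify}
If $X$ has PSC, then $\tilde D^\nu_\cL$ has a bounded inverse and $\rho^\ep(X^\nu)=\rho^\ep(X)$.
\end{lemma}

\begin{proof}
Split $\cH$ into the eigenbundles $\cH_\Lambda$ of $D_v^2$, which are parallel and of finite rank. On $S_v\otimes p^*V$ the operator $D_v$ has no kernel, since the sphere has PSC. On $S_v\otimes S_v^*\cong\bigwedge^*T^*S^{2k}\otimes\C$ the twisted Dirac operator is $d+d^*$. Its kernel is spanned by $1$ and the volume form, or equivalently by the projections onto $S_v^\pm$. So the kernel on $S_v\otimes\cB$ is spanned by the identity of $S_v^+$, which is even and invariant under the structure group. Thus $\cH_0$ is the trivial flat line bundle, and $D^\nu$ restricts to $D$ on $S\otimes\cH_0$.

After twisting by $\cL$ and lifting to the cover, the square of $D^\nu$ is bounded below on $S\otimes\cH_0$ by the Lichnerowicz formula. On the orthogonal complement it equals $D_\cH^2+D_v^2$, which is at least the first positive eigenvalue of $D_v^2$. This proves the first claim.

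For $\Lambda>0$, use $D_v/\sqrt\Lambda$ to identify $\cH_\Lambda$ with $\cH_\Lambda^+\otimes\C^{1|1}$, where $\C^{1|1}$ has one even and one odd basis vector. Then
\[
D^\nu_{j,\theta}=D'\otimes1+\sqrt\Lambda\,\omega\otimes e,\qquad (D^\nu_{j,\theta})^2=(D'^2+\Lambda)\otimes1,
\]
where $D'$ is $D_{j,\theta}$ twisted by $\cH^+_\Lambda$ and $e$ exchanges the two basis vectors. Hence $c(dF)D^\nu_{j,\theta}\exp(-t(D^\nu_{j,\theta})^2)$ has the form $a\otimes1+b\otimes e$ on this summand. Both $1$ and $e$ have supertrace zero on $\C^{1|1}$. So only $\cH_0$ contributes to \eqref{T2} for $\phi=\lambda e^{-t\lambda^2}$, and Lemma \ref{floquet} gives the second claim.
\end{proof}

\subsection{The null-bordism}

\begin{lemma}\label{fill}
If $[Y,f]=0$, then $\nu$ and $V$ can be chosen so that $Y^\nu$ bounds a compact spin manifold $W$ over which the bundle $E$ and the map $f\circ p$ extend. Consequently there is an end-periodic manifold modelled on $X^\nu$, with $D^\nu$ as the operator on its end.
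\end{lemma}

\begin{proof}
The class $[Y,f]$ already vanishes in some finite subcomplex of $B\pi$ containing $f(X)$. Replace this subcomplex by a homotopy equivalent compact codimension zero submanifold $M\subset\R^\ell$, with $\ell$ odd and large. After a homotopy, $f$ embeds $X$ in the interior of $M$.

Let $\nu$ be the normal bundle of $X$ plus a trivial line. It is spin and has even rank, and $\nu|_Y$ is the normal bundle of $Y$ in $M$. The Thom class of $\nu|_Y$, extended by zero, is an element $u_Y\in K^0(M,\partial M)$. Up to sign it is Poincar\'e dual to $[Y]\in K_1(M)$, so $u_Y=0$.

\smallskip\noindent\textbf{The manifold:}
Put $C=M\times[-1,1]$. Let $\cN\subset C$ be the tubular neighbourhood of $Y\times\{0\}$ given by the disc bundle of radius $\frac12$ in $\nu|_Y\oplus\R$, so that $\partial\cN=Y^\nu$ as spin manifolds. Let $C_0$ be the closure of $C\setminus\cN$. With corners smoothed, set
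\[
W=C_0\cup_{\partial C}C.
\]
This is a compact spin manifold with boundary $Y^\nu$. Projection to $M$ extends $f\circ p$ up to homotopy, which suffices by the homotopy extension property.

\smallskip\noindent\textbf{The bundle:}
The submanifold $Y\times[\frac12,1]$ of $C_0$ runs from the north pole section of $Y^\nu$ to $\partial C$, and has normal bundle $\nu$. Let $u\in K^0(C_0)$ be its Thom class, extended by zero. The restriction of $u$ to $\partial C$ is the image of $u_Y$, hence zero. By the Mayer-Vietoris sequence, $u$ extends over $W$.

The restriction of $u$ to $Y^\nu$ is the Thom class of the north pole section. The bundle $\cB$ is obtained by clutching the two half-spinor bundles of $\nu$ by Clifford multiplication. So this Thom class is $\pm([\cB]-[p^*V_0])$, where $V_0\to X$ is the restriction of $\cB$ to the south pole section and the sign depends only on $k$. Choose $V$ with $V_0\oplus V$ trivial. Then $[E]$ differs from $\pm u$ on $Y^\nu$ by a trivial bundle, so it extends to a class in $K^0(W)$. After a large trivial summand is added to $V$, the bundle $E$ itself extends.

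\smallskip\noindent\textbf{The operator:}
Glue $W$ to the half-cover $\{F\circ p\ge0\}$ of $X^\nu$, and extend the metric and the Hermitian connection on $E$ over $W$. On the end, $D^\nu$ differs from the spin Dirac operator twisted by $E$ by an odd self-adjoint endomorphism. Extend this endomorphism over $W$ with a cutoff function.
\end{proof}

\section{Applications to positive scalar curvature}\label{s:psc}

\subsection{Results from the literature}

The first fact we need is Rosenberg's vanishing theorem \cite{Rosenberg}, applied to the group $\pi\times\Z$. Compare \cite[Theorem 1.7]{Zeidler}.

\begin{lemma}\label{ros}
If $X$ is spin and has PSC, then $\mu[Y,f]=0$.
\end{lemma}

\begin{proof}
The map $(f,F\bmod1):X\to B\pi\times S^1=B(\pi\times\Z)$ sends the spin fundamental class to an element of $K_0(B\pi)\oplus K_1(B\pi)$ with second component $\pm[Y,f]$. Assembly commutes with exterior products and is bijective for $\Z$. So, under the splitting
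\[
K_0(C^*(\pi\times\Z))=K_0(C^*\pi)\oplus K_1(C^*\pi),
\]
the index of the Dirac operator of $X$ has second component $\pm\mu[Y,f]$. This index is zero by the Lichnerowicz formula.
\end{proof}

\begin{theorem}[Guentner-Higson-Weinberger \cite{GHW}]\label{ghw}
For a countable subgroup $\Gamma$ of $GL(n,\C)$, the kernel of $\mu:K_*(B\Gamma)\to K_*(C^*\Gamma)$ is a torsion group.
\end{theorem}

To be precise, \cite{GHW} proves that the Baum-Connes map $K_*^\Gamma(\underline E\Gamma)\to K_*(C^*_r\Gamma)$ is injective. The form above follows because $K_*(B\Gamma)\to K_*^\Gamma(\underline E\Gamma)$ is rationally injective \cite[Section 7]{BCH}, and the composite of these two maps factors through $\mu$.

\subsection{The even-dimensional obstructions}

\begin{theorem}\label{main}
Let $X$ be a closed even-dimensional spin manifold with a metric of positive scalar curvature. Let $\gamma\in H^1(X,\Z)$, a map $f:X\to B\pi$ and representations $\sigma_1,\sigma_2:\pi\to U(N)$ be given, and let $\rho^\ep(X)$ be the end-periodic rho invariant of the spin Dirac operator.
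\begin{enumerate}[\upshape(a)]
\item The number $\rho^\ep(X)$ is rational.
\item If $\mu:K_1(B\pi)\to K_1(C^*\pi)$ is injective, then $\rho^\ep(X)$ is an integer.
\item If in addition $\mu:K_0(B\pi)\to K_0(C^*\pi)$ is surjective, then $\rho^\ep(X)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The invariant is additive under disjoint union, so we may take $X$ connected.

In cases (b) and (c), Lemma \ref{ros} gives $[Y,f]=0$. Lemma \ref{fill} then provides an end-periodic manifold modelled on $X^\nu$. By Lemma \ref{modify}, Proposition \ref{class} applies to it, and $\rho^\ep(X)=\rho^\ep(X^\nu)$. This number is therefore an integer, and in case (c) it is zero.

For (a), replace $\pi$ by the image $\Gamma$ of $\pi_1(X)$ in $U(N)\times U(N)$. This does not change the two flat bundles. By Lemma \ref{ros} and Theorem \ref{ghw}, we have $m[Y,f]=0$ in $K_1(B\Gamma)$ for some $m\ge1$. Lemmas \ref{modify} and \ref{fill} and Proposition \ref{class}, applied to $m$ disjoint copies of $X$, give $m\rho^\ep(X)\in\Z$.
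\end{proof}

\begin{example}\label{product}
Let $X=(\R/\Z)\times Y$ with $F=s$, and let $D^+=c(ds)(\partial_s-A)$. Here $A$ is a self-adjoint Dirac operator on $Y$ whose twists $A_1,A_2$ are invertible. Then $c(ds)D^+=A-\partial_s$ and $D^-D^+=A^2-\partial_s^2$. Separating variables gives, as in \cite[Section 6.3]{MRS},
\[
\rho^\ep(X)=\int_0^\infty\frac{\Tr\big(A_1e^{-tA_1^2}\big)-\Tr\big(A_2e^{-tA_2^2}\big)}{\sqrt{4\pi t}}\,dt=\tfrac12\big(\eta(A_1)-\eta(A_2)\big).
\]
So Theorem \ref{main} contains the odd-dimensional PSC theorems of \cite{HR} that are quoted in \cite[Section 6.1]{HM}.
\end{example}

\begin{remark}
For torsion-free $\pi$, the map $\mu$ is the maximal Baum-Connes map. The hypotheses in \cite{HM} must be read as referring to $\mu$, as in \cite{PS}, and not to the map on $K_*^\pi(\underline E\pi)$. The latter map is bijective for $\pi=\Z/2$, yet the two characters of $\Z/2$ give $\rho^\ep(S^1\times\R P^3)=\pm\frac14$.
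\end{remark}

\section{Comparison with the rho invariant of a hypersurface}\label{s:hyp}

We return to an arbitrary Dirac operator $D$ satisfying \eqref{inv}. By \eqref{T}, replacing $F$ by $-F$ changes the sign of $\rho^\ep$. Suppose $F'$ is a second choice of function for $\gamma$. Theorem \ref{index}, applied to $Z=\tilde X$ with its ends described by $F$ and $-F'$, shows that $F$ and $F'$ give the same invariant. We may therefore take for $Y$ any hypersurface dual to $\gamma$.

Let $s$ be the normal coordinate to $Y$ that increases with $F$. Let $A$ be a self-adjoint Dirac operator on $S^+|_Y$ such that $c(ds)(\partial_s-A)$ has the same symbol as $D^+$ along $Y$. Put $\rho(A)=\xi(A_1)-\xi(A_2)$, where $\xi=\frac12(\eta+\dim\ker)$.

\begin{proposition}\label{compare}
We have $\rho^\ep(X)\equiv\rho(A)\bmod\Z$. If $D$ and $A$ are the spin Dirac operators of a PSC metric that is a product near $Y$, then $\rho^\ep(X)=\rho(A)$.
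\end{proposition}

\begin{proof}
Since $\rho(A+\delta)\to\rho(A)$ as $\delta\downarrow0$, we may assume that $A_1$ and $A_2$ are invertible. Attach the cylinder $(-\infty,0]\times Y$ to $\{F\ge0\}$, and interpolate between the metrics and the operators on a compact set. By Theorem \ref{index} and Example \ref{product}, $\rho^\ep(X)-\rho(A)$ is a difference of two indices. In the product case no interpolation is needed, and both indices vanish by the Lichnerowicz formula.
\end{proof}

\begin{remark}
In \cite[Section 3.3]{HM} the congruence is stated more generally, assuming only that the operators $D_j^+-\ln z\;c(dF)$ fail to be invertible on a discrete set of $z\in\C^*$. This case follows from ours.

For small $\delta\neq0$, the Dirac operator with positive part $D^+-\delta\,c(dF)$ satisfies \eqref{inv}. Call its invariant $\rho_\delta$. The invariant of \cite{HM} is
\[
\tfrac12(h_1-h_2)+\tfrac12\lim_{\delta\downarrow0}(\rho_\delta+\rho_{-\delta}),
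\]
where $h_j$ counts the exceptional $z$ on the unit circle with multiplicity. By the change of index formula \cite[Section 6]{MRS2}, $h_j$ is the increase in the index of the $j$th twisted operator when the weight $e^{\delta F}$ on the end is replaced by $e^{-\delta F}$. Theorem \ref{index}, applied to the manifold in the last proof, then gives $\rho_\delta-\rho_{-\delta}=h_1-h_2$. So the invariant of \cite{HM} equals $\lim_{\delta\downarrow0}\rho_\delta$, which is congruent to $\rho(A)$ by Proposition \ref{compare}.
\end{remark}

\end{document}
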